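\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{coroll}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\indic}{\mathbf{1}}

\title{Directional transience and asymptotic direction\\
in Dirichlet environment, by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Tournier's theorem that a random walk
in i.i.d.\ Dirichlet environment on $\Z^d$ is, with positive probability,
transient in any rational direction making an acute angle with its mean drift.
The proof stays on $\Z^d$ and covers irrational directions as well. It rests on
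one observation: an excursion keeps its probability when its steps are taken in
the opposite order. A telescoping sum then gives the theorem. The same
observation, applied to several paths at once, gives the 0-1 law in all
dimensions, the asymptotic direction and the exact escape probabilities. No
earlier theorem on random walks in random environment is needed.
\end{abstract}

\section{Introduction}

\paragraph{Presentation of the model.}
Fix $d\ge1$, a finite set of steps $\V\subset\Z^d$ and weights $\alpha_e>0$,
$e\in\V$, with sum $\Sigma$. The nearest-neighbour model corresponds to
$\V=\{\pm e_1,\dots,\pm e_d\}$. An \emph{edge} is a pair
$(x,e)\in\Z^d\times\V$; it leads from $x$ to $x+e$. For a path
$\gamma=(x_0,\dots,x_n)$, let $N_\gamma(x,e)$ be the number of times it crosses
$(x,e)$, and let $N_\gamma(x)=\#\{k<n: x_k=x\}$ be its number of departures
from $x$.

The \emph{oriented-edge reinforced random walk} $(X_n)_{n\ge0}$ starts at the
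origin $o$. Having followed $\gamma$ up to time $n$, it takes the step $e$ with
probability
\begin{equation}\label{eq:rule}
\frac{\alpha_e+N_\gamma(x_n,e)}{\Sigma+N_\gamma(x_n)}.
\end{equation}
We write $P$ for its law, $E$ for the expectation, and
$\Delta=E[X_1]=\Sigma^{-1}\sum_e\alpha_e\,e$ for the \emph{mean drift}. With
the notation $(a)_m=a(a+1)\cdots(a+m-1)$ and $(a)_0=1$, the probability that
the walk begins with a given path $\gamma$ from $o$ is
\begin{equation}\label{eq:path}
P(\gamma)=\frac{\prod_{(x,e)}(\alpha_e)_{N_\gamma(x,e)}}
{\prod_x(\Sigma)_{N_\gamma(x)}}.
\end{equation}
Nothing more is needed for Theorem~\ref{thm:main}.

For the other results we use the description by a random environment
\cite{EnSa02}. Under $\bP$, with expectation $\bE$, let $\omega_x$,
$x\in\Z^d$, be independent probability vectors on $\V$ with Dirichlet law of
parameters $(\alpha_e)_{e\in\V}$. Let $P^\omega_x$ be the law of the Markov
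chain that starts at $x$ and jumps from $y$ to $y+e$ with probability
$\omega_y(e)$, and put $\omega(\gamma)=\prod_{k<n}\omega_{x_k}(x_{k+1}-x_k)$.
The moments of the Dirichlet law give, for any paths $\gamma_1,\dots,\gamma_m$,
\begin{equation}\label{eq:moments}
\bE\big[\omega(\gamma_1)\cdots\omega(\gamma_m)\big]
=\frac{\prod_{(x,e)}(\alpha_e)_{N(x,e)}}{\prod_x(\Sigma)_{N(x)}},
\qquad N=N_{\gamma_1}+\dots+N_{\gamma_m}.
\end{equation}
In particular $P=\bE[P^\omega_o(\cdot)]$. We also write $P$ for the joint law
of $\omega$ and the walk.

\paragraph{Context.}
Transience with positive probability was proved by Sabot and Tournier
\cite{SaTo11} for coordinate directions, and by Tournier \cite{To15} for
directions with rational slopes. Both proofs use the time reversal property
discovered by Sabot \cite{Sa11}. They wrap a slab into a finite cylinder, add
vertices and edges that make the weights divergence-free, reverse the cycles of
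this graph, and then let its two dimensions grow. For oblique directions, a
count of lattice points is needed to see that one of the new weights is
positive. The survey \cite{SaTo17} describes this method and its other uses.

To obtain the asymptotic direction, \cite{To15} then relies on three
substantial results: the planar 0-1 law of Zerner and Merkl \cite{ZeMe01},
Bouchet's 0-1 law for Dirichlet environments in dimension $d\ge3$ \cite{Bo13},
and a theorem of Simenhaus \cite{Si07}. Slonim \cite{Sl21} extended the planar
0-1 law and the characterization of transient directions to bounded jumps. A
recent preprint \cite{OA26} states the 0-1 law for all i.i.d.\ elliptic
nearest-neighbour environments in dimension $d\ge3$. None of these results is
used below. Our contribution lies in the proofs rather than in the statements.

\subsection{Directional transience and asymptotic direction}

\begin{thm}\label{thm:main}
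For every $u\in\R^d$ such that $u\cdot\Delta>0$,
\[
P\big(X_n\cdot u>0\text{ for all }n\ge1,\text{ and }X_n\cdot u\to+\infty\big)>0.
\]
\end{thm}

This contains the main theorem of \cite{To15}, where $u$ has rational slopes.
The whole proof is in Section~\ref{sec:main}. In Section~\ref{sec:direction} we
deduce the almost sure statement.

\begin{coroll}\label{cor}
Suppose $\Delta\ne0$. Then $P(X_n\cdot u\to+\infty)=1$ whenever
$u\cdot\Delta>0$, and
\[
\frac{X_n}{\|X_n\|}\longrightarrow\frac{\Delta}{\|\Delta\|}\qquad P\text{-a.s.}
\]
\end{coroll}

\paragraph{Remarks.}
\begin{itemize}
\item Taking the steps of a path in the opposite order is the classical duality
for sums of i.i.d.\ variables \cite[Chapter XII]{Fe71}. The reinforced walk is
not invariant under this operation, but its excursions are. The count that
shows this (Lemma~\ref{lem:dual}) is the one behind the cycle lemma of
\cite{SaTo11}. The point is that it also applies to paths that do not close up,
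so that no graph has to be built in order to close them.
\item The corollary is proved by bounding a density of the environment seen
from the particle. Such bounds were obtained by time reversal in
\cite{Sa13,Bo13}, on tori of dimension $d\ge3$, and moments of several reversed
cycles appear in \cite{SaTo17}. Looking at the environment only when the walk
discovers a new site reduces the bound to a few lines, in any dimension. The
martingale $P^\omega_{X_n}(A)$ is borrowed from the proofs of the planar 0-1
law \cite{ZeMe01,Ze07}.
\end{itemize}

\subsection{Identities}

The method also recovers Theorem~2 of \cite{To15}. Write $t_\pm=\max(\pm t,0)$.
A vector $u\neq0$ with rational slopes can be rescaled to have coprime integer
coordinates, and we assume this here. Let $\Lambda$ be a subgroup of finite
index $r$ in $\Z^d\cap u^\perp$. The model makes sense on the cylinder
$C=\Z^d/\Lambda$, with edges $(x,e)\in C\times\V$ and with a path specified by
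its starting point and its steps. Each level $\{x\in C:x\cdot u=j\}$, $j\in\Z$,
has $r$ sites. Set
\[
C_+=\{x\in C:x\cdot u\ge0\},\qquad C_-=C\setminus C_+,\qquad
a_\pm=r\sum_{e\in\V}\alpha_e\,(e\cdot u)_\pm .
\]
Thus $a_+$ is the total weight of the edges that enter $C_+$ from $C_-$, and
$a_-$ is that of the edges that enter $C_-$ from $C_+$.

Choose an edge entering $C_+$ with probability proportional to its weight, and
let $\mu$ be the law of its endpoint. We also view $\mu$ as a law on $\Z^d$, by
fixing representatives, and denote by $P_\mu$ the law of the walk started from
$\mu$. Finally, let $\rho$ be a Dirichlet vector indexed by the edges entering
$C_+$, with their weights as parameters, independent of $\omega$. Under
$P^\omega_\rho$ the chain starts at the endpoint of an edge drawn from $\rho$.

\begin{thm}\label{thm:id}
If $u\cdot\Delta>0$ then, both on $\Z^d$ and on $C$,
\begin{equation}\label{eq:annealed}
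P_\mu(X_n\cdot u\ge0\text{ for all }n\ge0)
=1-\frac{E[(X_1\cdot u)_-]}{E[(X_1\cdot u)_+]}.
\end{equation}
On $C$, the random variable
$Z=P^\omega_\rho(X_n\cdot u\ge0\text{ for all }n\ge0)$ has law
$\mathrm{Beta}(a_+-a_-,\,a_-)$, understood as $\delta_1$ if $a_-=0$.
\end{thm}

For nearest-neighbour steps and $u=e_1$, the right side of \eqref{eq:annealed}
is $1-\alpha_{-e_1}/\alpha_{e_1}$, the value conjectured in \cite{SaTo11}. In
dimension one the Beta law goes back to \cite{ChLe91}.

\section{Proof of Theorem~\ref{thm:main}: Directional transience}
\label{sec:main}

The \emph{dual} of a path $\gamma=(x_0,\dots,x_n)$ from $o$, with $n\ge1$, is
the path from $o$ that takes the same steps in the opposite order:
\[
\gamma^*=(x_n-x_n,\ x_n-x_{n-1},\ \dots,\ x_n-x_0).
\]
The map $\gamma\mapsto\gamma^*$ is an involution of the set of paths of length
$n$ from $o$.

\begin{lemma}\label{lem:dual}
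If neither $x_0$ nor $x_n$ is among $x_1,\dots,x_{n-1}$, then
$P(\gamma^*)=P(\gamma)$.
\end{lemma}

\begin{proof}
The path $\gamma$ crosses $(x,e)$ as many times as $\gamma^*$ crosses
$(x_n-x-e,e)$, so the two numerators in \eqref{eq:path} agree. The denominator
for $\gamma$ counts the occurrences of each site in the list
$x_0,\dots,x_{n-1}$. After the reflection $z\mapsto x_n-z$, the denominator for
$\gamma^*$ counts them in the list $x_1,\dots,x_n$. By assumption, both equal
$\Sigma$ times the contribution of $x_1,\dots,x_{n-1}$.
\end{proof}

From now on we write $S_n=X_n\cdot u$.

\begin{lemma}\label{lem:balance}
For every $u\in\R^d$,
\begin{equation}\label{eq:balance}
E\Big[\Big(\inf_{n\ge1}S_n\Big)_+\Big]
-E\Big[\Big(\sup_{n\ge1}S_n\Big)_-\Big]=u\cdot\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $I_n=(\min_{1\le k\le n}S_k)_+$ and $J_n=(\max_{1\le k\le n}S_k)_-$. For
$n\ge2$, these sequences decrease by
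\begin{align*}
U_n&:=I_{n-1}-I_n=\Big(\min_{0<k<n}S_k-\max(S_0,S_n)\Big)_+,\\
V_n&:=J_{n-1}-J_n=\Big(\min(S_0,S_n)-\max_{0<k<n}S_k\Big)_+ .
\end{align*}
Regard $U_n$ and $V_n$ as functions of a path $\gamma$ of length $n$. Passing
to the dual replaces $S_k$ by $S_n-S_{n-k}$, so $V_n(\gamma^*)=U_n(\gamma)$. If
$U_n(\gamma)>0$, then all the intermediate points of $\gamma$ lie strictly
higher than both endpoints, and Lemma~\ref{lem:dual} applies. Hence
$P(\gamma)U_n(\gamma)=P(\gamma^*)V_n(\gamma^*)$ for every $\gamma$, and summing
over $\gamma$ gives $E[U_n]=E[V_n]$. Therefore
\[
E[I_n-J_n]=E[I_1-J_1]=E[S_1]=u\cdot\Delta\qquad\text{for all }n\ge1 .
\]
Since $0\le I_n,J_n\le|S_1|$, we may let $n\to\infty$.
\end{proof}

Now suppose $u\cdot\Delta>0$. The first term of \eqref{eq:balance} is then
positive, so the event
\[
D=\{S_n>0\text{ for all }n\ge1\}
\]
has positive probability. It remains to check that $S_n\to+\infty$ almost
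surely on $D$. This routine step (compare \cite[Lemma 4]{ZeMe01}) follows from
L\'evy's form of the Borel--Cantelli lemma \cite[Theorem 12.15]{Wi91}: if
events $A_n$ are adapted to a filtration $(\mathcal F_n)$, then almost surely
on $\{\sum_nP(A_{n+1}\mid\mathcal F_n)=\infty\}$ infinitely many of them occur.

Fix $W\subset\Z^d$ and $e\in\V$. At the $j$-th visit to $W$, the conditional
probability \eqref{eq:rule} of the step $e$ is at least $\alpha_e/(\Sigma+j)$,
and these bounds have infinite sum. So almost surely, if $W$ is visited
infinitely often, the step $e$ is taken from $W$ infinitely often.

If some $e\in\V$ has $e\cdot u<0$, take $W=\{x:x\cdot u<b\}$ for each $b\in\Q$.
Almost surely, $\liminf S_n<b$ implies $\liminf S_n\le b+e\cdot u$ for all
rational $b$. Thus $\liminf S_n$ cannot be finite, and on $D$ it is $+\infty$.
If there is no such $e$, then $S_n$ is nondecreasing, and we conclude by taking
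$W=\Z^d$ and a step with $e\cdot u>0$. This proves
Theorem~\ref{thm:main}.\qed

\section{Proof of the Corollary: Asymptotic direction}\label{sec:direction}

For $k\ge1$, let $\Gamma_k$ be the set of paths from $o$ that visit exactly
$k+1$ distinct sites, and visit their first and last sites only once. This set
is stable under duality. No path of $\Gamma_k$ is a proper initial segment of
another, because the longer one would end at an additional site. Hence
\begin{equation}\label{eq:prefix}
\sum_{\gamma\in\Gamma_k}\omega(\gamma^*)
=\sum_{\gamma\in\Gamma_k}\omega(\gamma)\le1\qquad\text{for every }\omega.
\end{equation}
Let $\gamma^\circ$ be the translate of $\gamma$ that ends at $o$, and set
$f_k(\omega)=\sum_{\gamma\in\Gamma_k}\omega(\gamma^\circ)$.

\begin{lemma}\label{lem:L2}
For all $k\ge1$, $\bE[f_k^2]\le1+1/\Sigma$.
\end{lemma}

\begin{proof}
Let $\gamma,\eta\in\Gamma_k$. We compare \eqref{eq:moments} for the pairs
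$(\gamma^\circ,\eta^\circ)$ and $(\gamma^*,\eta^*)$. The second pair is
obtained from the first by applying $z\mapsto-z$ and reversing time. This sends
the edge $(x,e)$ to $(-x-e,e)$, so the numerators agree.

Let $c(z)$ be the total number of visits of $\gamma^\circ$ and $\eta^\circ$ to
$z$, their initial and final times excluded, and let
$\Pi=\prod_z(\Sigma)_{c(z)}$. Each denominator is $\Pi$ times two further
factors, which come from the two initial departures. For
$(\gamma^\circ,\eta^\circ)$, each of these factors is at least $\Sigma$. For
$(\gamma^*,\eta^*)$ they are $\Sigma$ and $\Sigma+1$, since both paths start at
$o$ and $c(o)=0$. Thus
\[
\bE[\omega(\gamma^\circ)\,\omega(\eta^\circ)]
\le\frac{\Sigma+1}{\Sigma}\;\bE[\omega(\gamma^*)\,\omega(\eta^*)].
\]
Sum over $\gamma$ and $\eta$, and use \eqref{eq:prefix}.
\end{proof}

Fix $u$ with $u\cdot\Delta>0$. Let $A=\{S_n\to+\infty\}$ and
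$h(\omega)=P^\omega_o(A)$, and define the shifts by
$(\theta_x\omega)_y=\omega_{x+y}$. By the Markov property and L\'evy's 0-1 law
\cite[Theorem 14.2]{Wi91},
\begin{equation}\label{eq:levy}
h(\theta_{X_n}\omega)=P^\omega_o(A\mid X_0,\dots,X_n)\longrightarrow\indic_A
\qquad P\text{-a.s.}
\end{equation}
Let $T_k\ge k$ be the first time at which the walk has visited $k+1$ distinct
sites. On $D\cap A$, each $T_k$ is finite and
$(X_0,\dots,X_{T_k})\in\Gamma_k$. Write $\bar\gamma$ for the last site of
$\gamma$. For any measurable set $B$ of environments, translation invariance,
the Cauchy--Schwarz inequality and Lemma~\ref{lem:L2} give
\begin{align*}
P\big(D\cap A\cap\{\theta_{X_{T_k}}\omega\in B\}\big)
&\le\sum_{\gamma\in\Gamma_k}
\bE\big[\omega(\gamma)\,\indic_B(\theta_{\bar\gamma}\omega)\big]\\
&=\bE[f_k\indic_B]\le\sqrt{(1+1/\Sigma)\,\bP(B)} .
\end{align*}
Take $B=\{h>1-\varepsilon\}$. By \eqref{eq:levy}, the left side tends to
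$P(D\cap A)$ as $k\to\infty$. Letting then $\varepsilon\to0$ and using
Theorem~\ref{thm:main}, we obtain
\[
(1+1/\Sigma)\,\bP(h=1)\ge P(D\cap A)^2>0 .
\]
Now $h(\omega)=\sum_e\omega_o(e)\,h(\theta_e\omega)$, and almost surely all the
$\omega_o(e)$ are positive. So $h(\omega)=1$ implies $h(\theta_e\omega)=1$ for
every $e\in\V$. Choose $e$ with $e\cdot u>0$. As the environment is i.i.d.\ and
$e$ has infinite order, $\theta_e$ preserves $\bP$ and is ergodic. It follows
that $\bP(h=1)=1$, that is, $P(A)=1$.

Almost surely, then, $X_n\cdot u\to+\infty$ for all $u\in\Q^d$ with
$u\cdot\Delta>0$ at once. Any limit point $\nu$ of $X_n/\|X_n\|$ satisfies
$\nu\cdot u\ge0$ for these $u$, and by density for all $u\in\R^d$ with
$u\cdot\Delta\ge0$. Taking $u=\pm w$ with $w\perp\Delta$, and then $u=\Delta$,
shows that $\nu=\Delta/\|\Delta\|$.\qed

\section{Proof of Theorem~\ref{thm:id}: Identities}

The proofs of \eqref{eq:balance} and of $P(A)=1$ used only that the sites form
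a countable abelian group on which $x\mapsto x\cdot u$ is additive. They
therefore hold on $C$ as well as on $\Z^d$.

\subsection{Annealed identity}

Since $S_n\to+\infty$ almost surely, the second term of \eqref{eq:balance}
vanishes. As $S_n$ is an integer,
\[
E[S_1]=\sum_{i\ge1}P(S_n\ge i\text{ for all }n\ge1).
\]
On each of these events the walk never returns to $o$, so the reinforcement of
its first edge has no effect. Put $q(j)=P(S_n\ge-j\text{ for all }n\ge0)$.
Splitting according to the first step,
\[
E[S_1]=\sum_{e\in\V}\frac{\alpha_e}{\Sigma}
\sum_{1\le i\le e\cdot u}q(e\cdot u-i)=\sum_{j\ge0}P(S_1>j)\,q(j).
\]
The edges entering $C_+$ at a given site of level $j\ge0$ are those whose step
satisfies $e\cdot u>j$. So $\mu$ gives mass $P(S_1>j)/E[(S_1)_+]$ to level $j$,
and dividing the last display by $E[(S_1)_+]$ gives \eqref{eq:annealed}.

\subsection{Quenched identity on a cylinder}

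If $a_-=0$ then $Z=1$, so assume $a_->0$. Call \emph{excursion in $C_+$} a path
$(y_0,\dots,y_n)$, $n\ge2$, with both endpoints in $C_-$ and all its other
points in $C_+$. Then $1-Z$ is the sum over these excursions of the
$\rho$-probability of the first edge times $\omega(y_1,\dots,y_n)$. Expand the
$m$-th power and use the moments of the Dirichlet law for $\omega$ and $\rho$:
\begin{equation}\label{eq:exc}
(a_+)_m\,\bE[(1-Z)^m]=\sum_{\gamma_1,\dots,\gamma_m}
\frac{\prod_{(x,e)}(\alpha_e)_{N(x,e)}}{\prod_{x\in C_+}(\Sigma)_{N(x)}}.
\end{equation}
Here the $\gamma_i$ range over the excursions in $C_+$, and $N$ is as in
\eqref{eq:moments}. The same formula holds with $C_-$, $a_-$ and $Z'$ in place
of $C_+$, $a_+$ and $Z$, where $Z'$ is the analogous probability of staying in
$C_-$ forever. We have $Z'=0$ almost surely, because $S_n\to+\infty$ from every
starting point.

Pick $z\in C$ with $z\cdot u=-1$. The reflection $x\mapsto z-x$ exchanges $C_+$
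and $C_-$. Hence $(y_0,\dots,y_n)\mapsto(z-y_n,\dots,z-y_0)$, with the steps
taken in the opposite order, maps the excursions in $C_+$ bijectively onto
those in $C_-$. It sends crossings of $(x,e)$ to crossings of $(z-x-e,e)$, and
visits to $x\in C_+$ to visits to $z-x\in C_-$. The right side of
\eqref{eq:exc} is therefore the same for $C_+$ and for $C_-$, which gives
\[
\bE[(1-Z)^m]=\frac{(a_-)_m}{(a_+)_m}\qquad\text{for all }m\ge1.
\]
These are the moments of $\mathrm{Beta}(a_-,\,a_+-a_-)$, and a law on $[0,1]$
is determined by its moments.\qed

\end{document}
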